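\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Colouring t-perfect graphs with nineteen colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is t-perfect if the non-negativity, edge and odd cycle inequalities suffice to describe its stable set polytope.
Chudnovsky, Cook, Davies, Oum and Tan proved that such graphs are $199053$-colourable, and Novakovi\'c and Weltge lowered this number to $130$.
We prove that $19$ colours are enough.
We also show that an h-perfect graph with clique number $\omega$ has chromatic number at most $\omega+16$.
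\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, let $\chi(G)$ be its chromatic number and $\omega(G)$ its clique number.
A set of vertices is \emph{stable} if it spans no edge, and the \emph{stable set polytope} of $G$ is the convex hull in $\mathbb R^{V(G)}$ of the incidence vectors of such sets.
Each point $x$ of this polytope satisfies
\begin{enumerate}[label=(\alph*)]
\item $x_v\ge 0$ for all vertices $v$;
\item $x_u+x_v\le 1$ for all edges $uv$;
\item $\sum_{v\in K}x_v\le 1$ for all cliques $K$;
\item $\sum_{v\in V(C)}x_v\le (|V(C)|-1)/2$ for all odd cycles $C$.
\end{enumerate}
The perfect graphs are those for which (a) and (c) give a complete description.
Following Chv\'atal~\cite{Chv}, we call $G$ \emph{t-perfect} if its stable set polytope consists of all points of $[0,1]^{V(G)}$ that satisfy (b) and (d).

A t-perfect graph has fractional chromatic number at most $3$, but it can need four colours, as examples of Laurent and Seymour~\cite[p.~1207]{Sch} and of Benchetrit~\cite{Ben} show.
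Shepherd asked whether four colours always suffice (see~\cite[8.14]{JT}).
The first constant bound, $199053$, was obtained by Chudnovsky, Cook, Davies, Oum and Tan~\cite{CCDOT}.
The best bound we know of in the literature is $130$, due to Novakovi\'c and Weltge~\cite{NW}.
We do not settle Shepherd's question, but we remove most of the remaining gap.

\begin{theorem}\label{thm:main}
If $G$ is t-perfect, then $\chi(G)\le 19$. If $G$ is also triangle-free, then $\chi(G)\le 18$.
\end{theorem}

A graph is \emph{h-perfect} if (a), (c) and (d) describe its stable set polytope.
This class, studied by Sbihi and Uhry~\cite{SU}, contains both the perfect and the t-perfect graphs.
For h-perfect graphs the bounds of~\cite{CCDOT} and~\cite{NW} are $\omega(G)+199050$ and $\omega(G)+127$.

\begin{theorem}\label{thm:h}
If $G$ is h-perfect, then $\chi(G)\le\omega(G)+16$.
\end{theorem}

\subsection{Prior work}

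Three colours suffice for t-perfect graphs that are claw-free~\cite{BS}, $P_5$-free~\cite{BF} or fork-free~\cite{CW}, and for graphs all of whose subgraphs are t-perfect~\cite{GS}.

The general bound in~\cite{CCDOT} rests on two facts.
First, a t-perfect graph has a stable set meeting all its shortest odd cycles~\cite{Mar,SU}, so a few colours dispose of all short odd cycles.
Second, no t-perfect graph has an odd wheel as a t-minor.
To find an odd wheel, the authors of~\cite{CCDOT} pass to a distance level of large chromatic number and build an \emph{arithmetic rope} inside it.
This is a cyclic arrangement of five segments, each offering a choice between an odd and an even path.
The rope supplies the rim of the wheel and the lower levels supply the centre.
Their construction develops a method of Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}, and loses a factor of six in the chromatic number with each segment.

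Novakovi\'c and Weltge~\cite{NW} showed how to build such a segment with an additive loss of seven colours, and observed that two of the five segments need not offer a choice.
Both proofs lose a further factor of two in closing the rope.

\subsection{Our approach}

We keep the outer frame of~\cite{CCDOT}.
We spend five colours to reach odd girth $13$, and then bound the chromatic number of a distance level $L_t$.
The bound we obtain for a level is $7$; the corresponding bound in~\cite{NW} is $62$, for odd girth $15$.

The main change is that we never close a rope near $L_t$.
We build only an open chain of three segments, each with paths of both parities, and we complete it to a cycle through the lower levels.
This cycle is the rim.
The centre is found in or next to the \emph{middle} segment, where an odd cycle provides two spokes that enclose an odd face.
A third spoke runs down to the part of the rim in the lower levels.
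The first and last segments then let us make the other two faces odd.
The centre is allowed to have further neighbours on the rim, so no colours are spent on avoiding them.

The second change is that our segments are cheap.
The first costs two colours, the second costs three, and the third exists as soon as what remains is not bipartite.
As in~\cite{NW}, we sort vertices by the parity of the time at which a breadth-first search first comes close to them, without restricting to one level of that search.
Our marking argument is a variant of the one with left active vertices in~\cite[Lemma~4.2]{CCDOT}.
We also use the observation of~\cite[Lemma~4.1]{NW} that deleting a small ball costs only one colour, and we apply it to sets that are not balls.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and collects some short lemmas.
Section~\ref{sec:reduce} derives Theorems~\ref{thm:main} and~\ref{thm:h} from the bound on a level.
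Section~\ref{sec:switch} constructs the segments, and Section~\ref{sec:wheel} assembles them into an odd wheel t-minor.
Section~\ref{sec:end} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
For $U\subseteq V(G)$ we write $\chi(U)$ for $\chi(G[U])$, and $N[U]$ for the set of vertices that lie in $U$ or have a neighbour in $U$.
The set of vertices at distance at most $r$ from $z$ in $G$ is $N^r[z]$.
Two sets are \emph{anticomplete} if no edge joins them.
We write $\len{A}$ for the number of edges of a path or cycle $A$, and $A[a,b]$ for the subpath of a path $A$ between $a$ and $b$.
The \emph{interior} of a path consists of its vertices other than its ends.
In set expressions, a path or cycle stands for its vertex set.
A graph has \emph{odd girth} at least $g$ if it has no odd cycle of length less than $g$.

If the neighbours of a vertex $v$ form a stable set, then the \emph{t-contraction at $v$} merges $v$ and all its neighbours into one vertex.
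A \emph{t-minor} is the result of any sequence of t-contractions and vertex deletions.
An \emph{odd wheel} is an odd cycle together with one more vertex adjacent to all of it.
Odd wheels are not t-perfect, and Gerards and Shepherd~\cite{GS} proved that t-perfection passes to t-minors. This gives the following.

\begin{lemma}[see {\cite[Lemmas 2.1 and 2.2]{CCDOT}}]\label{lem:forbid}
A t-perfect graph has no odd wheel t-minor.
\end{lemma}

The graphs in the next lemma are called loose odd wheels in~\cite{BB}.

\begin{lemma}[{\cite[Lemma 5.1]{CCDOT}}]\label{lem:loose}
Let $D$ be an induced cycle of $G$. If a vertex outside $D$ has three neighbours that divide $D$ into three paths of odd length, then $G$ has an odd wheel t-minor.
\end{lemma}

In a graph of odd girth at least $13$, every odd closed walk has length at least $13$.
In particular, no edge joins two vertices at the same distance $i\le5$ from a given vertex.
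Colouring vertices by the parity of that distance yields the following.

\begin{observation}\label{obs:ball}
If $G$ has odd girth at least $13$ and $z\in V(G)$, then the edges with at least one end in $N^5[z]$ form a bipartite graph.
\end{observation}

For balls, the next lemma is~\cite[Lemma~4.1]{NW}.

\begin{lemma}\label{lem:one}
Let $I\subseteq U\subseteq V(G)$ with $\chi(U)\ge3$. If the edges of $G[U]$ with at least one end in $I$ form a bipartite graph, then $\chi(U\setminus I)\ge\chi(U)-1$.
\end{lemma}

\begin{proof}
The set $U\setminus I$ is not empty. Let $F$ be a class in an optimal colouring of it.
Every edge of $G[I\cup F]$ has an end in $I$, so $I\cup F$ can be coloured with the colour of $F$ and one new colour.
\end{proof}

We will also need to pick a vertex of an odd cycle away from a few obstacles.

\begin{lemma}\label{lem:select}
Let $G$ have odd girth at least $13$ and let $s_1,s_2\in V(G)$.
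Let $Z$ be an odd cycle, and let $a,b$ be vertices dividing $Z$ into two paths of length at least $4$.
Then there is $y\in Z\setminus\{a,b\}$, adjacent on $Z$ to neither $a$ nor $b$, such that no walk of length $3$ joins $y$ to $s_1$ or to $s_2$.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of vertices joined to $s_i$ by a walk of length $3$.
An odd walk with both ends in $U_i$ has length at least $7$; in particular $U_i$ is stable.
If $Z$ meets $U_i$, cut $Z$ at its vertices in $U_i$. One of the resulting walks is odd, and so has length at least $7$.
Hence in any case $Z$ has a six-vertex subpath $M_i$ disjoint from $U_i$.

Delete from $Z$ the two triples formed by $a$ and $b$ with their neighbours on $Z$.
Two non-empty paths $Z_1,Z_2$ remain, with at least seven vertices in total.
If some $M_i$ contains an edge of $Z_1\cup Z_2$, then one end of that edge lies outside $U_{3-i}$, and we take it as $y$.
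Suppose that neither $M_i$ does.
Then each $M_i$ meets both triples, since otherwise at least three of its vertices would survive the deletion, in at most two subpaths.
So each $M_i$ contains the whole of $Z_1$ or $Z_2$, and that path is a single vertex.
Only one of $Z_1,Z_2$ can be a single vertex, so this vertex lies in $M_1\cap M_2$, and we take it as $y$.
\end{proof}

\section{Reducing to graphs of large odd girth}\label{sec:reduce}

Both main theorems follow from the next result, which we prove in Section~\ref{sec:wheel}.

\begin{theorem}\label{thm:level}
Let $G$ be a graph of odd girth at least $13$ with no odd wheel t-minor.
For each vertex $o$ and each $t\ge0$, the vertices at distance exactly $t$ from $o$ induce a $7$-colourable graph.
Consequently $\chi(G)\le14$.
\end{theorem}

For the last assertion, choose $o$ in each component, and use one set of seven colours for even $t$ and another for odd $t$.
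The passage to t-perfect and h-perfect graphs is the same as in~\cite{CCDOT}. It uses two known lemmas, and the fact that both classes are closed under taking induced subgraphs.

\begin{lemma}[Marcus~\cite{Mar}; see {\cite[Lemma 3.4]{CCDOT}}]\label{lem:marcus}
Let $\ell\ge1$. A t-perfect graph of odd girth at least $2\ell+1$ has a stable set whose deletion leaves a graph of odd girth at least $2\ell+3$.
\end{lemma}

\begin{lemma}[Seb\H{o}, in {\cite[Lemma 26]{BS}}; see {\cite[Lemma 3.7]{CCDOT}}]\label{lem:sebo}
An h-perfect graph with clique number at least $3$ has a stable set whose deletion lowers the clique number.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:level}]
Apply Lemma~\ref{lem:marcus} for $\ell=1,\dots,5$, omitting $\ell=1$ if $G$ is triangle-free.
After deleting these five (or four) stable sets we have a t-perfect graph of odd girth at least $13$.
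It is $14$-colourable by Lemma~\ref{lem:forbid} and Theorem~\ref{thm:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h} assuming Theorem~\ref{thm:main}]
The result is trivial if $\omega(G)\le1$.
Otherwise Lemma~\ref{lem:sebo} gives $\omega(G)-2$ stable sets whose deletion leaves a triangle-free h-perfect graph.
That graph is t-perfect, and hence $18$-colourable.
\end{proof}

\section{Parity switches}\label{sec:switch}

Throughout this section, $G$ has odd girth at least $13$, and $X,Y$ are disjoint subsets of $V(G)$.
In the application they lie in consecutive distance levels.
For $C\subseteq Y$, let $\partial C$ be the set of vertices of $X$ with a neighbour in $C$.

A \emph{region} is a triple $(f,P,C)$ such that $G[P]$ is connected, $f\in P$, and $C\subseteq (P\cap Y)\setminus N^1[f]$.
For $a\in P\cup\partial C$, fix a shortest path $T_a$ from $f$ to $a$ in $G[P\cup\{a\}]$, and put $d(a)=\len{T_a}$. Thus
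\begin{equation}\label{eq:lip}
d(a)\le d(p)+1\quad\text{whenever $a\in P\cup\partial C$ is adjacent to $p\in P$.}
\end{equation}
Fix a linear order $\prec$ on $P\cup\partial C$ along which $d$ is non-decreasing.
For $y\in C$, let $\hat y$ be the earliest neighbour of $y$ in $P\cup\partial C$.
Then $\hat y\ne f$, and $\hat y\prec y$ because the predecessor of $y$ on $T_y$ is earlier than $y$.
The \emph{sign} of $y$ is the parity of $d(\hat y)$.

A \emph{switch} is a path $S$ of $G[C]$ with ends $u,v$, where $\hat u\prec\hat v$, of one of two kinds.
\begin{itemize}
\item A \emph{short} switch is an edge $uv$ whose ends have the same sign. Here we put $z=v$.
\item A \emph{long} switch is a path $uzv$ whose ends have different signs and for which $\hat v\preceq\hat z$.
\end{itemize}
As $G$ is triangle-free, every edge of $G[C]$ whose ends have the same sign is a short switch.
We call $z$ the \emph{centre} of $S$ and $S\cup\{\hat v\}$ its \emph{head}, and we let $\Gamma(S)$ be the vertex set $S\cup T_{\hat u}\cup T_{\hat v}$.

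In both kinds of switch $u$ is a neighbour of $z$, so $u\succeq\hat z\succeq\hat v$. Also $z\succ\hat z$ and $v\succ\hat v$. Therefore
\begin{equation}\label{eq:head}
\text{a vertex $a\in\Gamma(S)$ lies in the head if and only if $a\succeq\hat v$.}
\end{equation}
The head lies in $N^2[z]$, and the last two vertices of each of $T_{\hat u}$ and $T_{\hat v}$ lie in $N^3[z]$. Hence
\begin{equation}\label{eq:far}
\text{every $a\in\Gamma(S)\setminus N^3[z]$ satisfies $a\in P$ and $d(a)\le d(\hat v)-2$.}
\end{equation}

A switch provides induced paths of both parities.

\begin{lemma}\label{lem:two}
Let $S$ be a switch in a region $(f,P,C)$, with ends $u,v$ and head $F$.
Let $g\in (P\cup\partial C)\cap N[F]$ with $d(g)\ge d(\hat v)$.
Then there are induced paths $A_u,A_v$ from $f$ to $g$, with lengths of different parities, such that for $y\in\{u,v\}$ the path $A_y$ consists of $T_{\hat y}-\hat y$ followed by vertices of $F\cup\{\hat y,g\}$.
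\end{lemma}

\begin{proof}
For $y\in\{u,v\}$, let $m_y$ be the predecessor of $\hat y$ on $T_{\hat y}$.
The set $F\cup\{m_y,\hat y,g\}$ induces a connected graph, so it contains an induced path $R_y$ from $m_y$ to $g$.
By~\eqref{eq:head}, every vertex $a\ne m_y$ of $R_y$ has $d(a)\ge d(\hat y)$.
By~\eqref{eq:lip}, such a vertex is neither equal nor adjacent to a vertex that precedes $m_y$ on $T_{\hat y}$.
So $T_{\hat y}-\hat y$ followed by $R_y$ is an induced path $A_y$.

The paths $R_u,R_v$ combine into a walk from $m_u$ to $m_v$.
Another such walk passes along $\hat u$, $S$ and $\hat v$, and has length $\len S+4$.
Both lie in $G[N^3[z]]$, which is bipartite by Observation~\ref{obs:ball}. Thus
\[
\len{A_u}+\len{A_v}\equiv d(\hat u)+d(\hat v)+\len S\equiv1\pmod 2.\qedhere
\]
\end{proof}

Next we find a switch that has a region of large chromatic number behind it.

\begin{lemma}\label{lem:step}
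Let $k\ge2$ and let $(f,P,C)$ be a region with $\chi(C)\ge k+2$.
Then there are a switch $S$ in this region, with ends $u,v$ and centre $z$, and a region $(f',P',C')$ with $P'\subseteq C$ and $\chi(C')\ge k$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $f'\notin\Gamma(S)$ and $d(f')\ge d(\hat v)$. The vertex $f'$ has a neighbour in $\Gamma(S)$, and all such neighbours lie in the head.
\item The set $C'$ is disjoint from $N^5[z]$.
\item The set $(P'\setminus\{f'\})\cup\partial C'$ is disjoint from and anticomplete to $\Gamma(S)$, and $f'$ has no neighbour in $\partial C'$.
\item The set $P'\setminus C'$ induces a path $p_0\dots p_{r-1}$ with $p_0=f'$ and $r\ge3$, on which only $p_{r-1}$ has a neighbour in $C'$.
\end{enumerate}
If $\chi(C)\ge k+3$, then $S$ can be chosen to be short.
\end{lemma}

\begin{proof}
Say that a switch $S$ with ends $u,v$ \emph{marks} a vertex $y\in C$ if $y\in N[S]$ and $\hat v\preceq\hat y$.
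In particular, $S$ marks $v$.
Let $M$ be the set of vertices marked by some switch, where we allow only short switches if $\chi(C)\ge k+3$. Put $I=C\setminus M$.
We claim that $\chi(M)\ge k+1$.

No edge of $G[I]$ is a short switch, so the sign is a proper $2$-colouring of $G[I]$.
This proves the claim if $\chi(C)\ge k+3$.
In the other case, suppose that some $z\in C$ has neighbours $u,v\in I$ of different signs, with $\hat u\prec\hat v$.
If $\hat v\preceq\hat z$, then $uzv$ is a long switch, and it marks $v$.
If $\hat z\prec\hat v$, then one of the edges $uz,zv$ is a short switch, and it marks $v$.
Both are impossible, so all neighbours in $I$ of a vertex of $M$ have the same sign.
Giving that vertex the opposite colour shows that the edges of $G[C]$ with an end in $I$ form a bipartite graph.
The claim now follows from Lemma~\ref{lem:one}.

Let $R$ be the vertex set of a component of $G[M]$ with $\chi(R)\ge k+1$.
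Choose $y_0\in R$ with $\hat y_0$ earliest, and an allowed switch $S$ that marks $y_0$. Let its ends be $u,v$, its centre $z$ and its head $F$.
Then $R$ meets $N[F]$, and
\begin{equation}\label{eq:late}
y\succ\hat y\succeq\hat v\quad\text{for all }y\in R.
\end{equation}
By~\eqref{eq:head} and~\eqref{eq:late}, the set $R$ is disjoint from and anticomplete to $\Gamma(S)\setminus F$.

By Observation~\ref{obs:ball} and Lemma~\ref{lem:one}, some component of $G[R\setminus N^5[z]]$ has chromatic number at least $k$. Let $C'$ be its vertex set, so that (ii) holds.
Let $p_0\dots p_r$ be a shortest path in $G[R]$ from $R\cap N[F]$ to $C'$.
Since $N[F]\subseteq N^3[z]$, we have $r\ge3$.
Put $f'=p_0$ and $P'=C'\cup\{p_0,\dots,p_{r-1}\}$.
Then $(f',P',C')$ is a region satisfying (iv), and $f'$ is the only vertex of $P'$ in $N[F]$.
In particular $f'\notin F$, as otherwise $p_1\in N[F]$.
This proves (i), and the part of (iii) about $P'$.

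Finally let $x\in\partial C'$.
Then $d(x)\ge d(\hat v)$ by~\eqref{eq:late}.
By~\eqref{eq:lip} and~\eqref{eq:far}, $x$ is neither equal nor adjacent to a vertex of $\Gamma(S)\setminus N^3[z]$.
By (ii) we have $x\notin N^4[z]$, so $x$ is neither equal nor adjacent to a vertex of $N^3[z]$, a set which contains $f'$.
This completes (iii).
\end{proof}

Two paths of different parities can be tangled with each other.
For a short switch, the next lemma extracts from them a single path with an odd ear.

\begin{lemma}\label{lem:ear}
Let $S=uv$ be a short switch in a region $(f,P,C)$ with $P\subseteq Y$, and let $f'\in P$ satisfy Lemma~\textup{\ref{lem:step}(i)}.
Put $H=\Gamma(S)\cup\{f'\}$ and $H^\circ=H\setminus(X\cap\{\hat u\})$.
Then there are a shortest path $B$ from $f$ to $f'$ in $G[H^\circ]$ and an induced path $E$ in $G[H]$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E$ meets $B$ precisely in its ends $a,b$, and $\len{B[a,b]}\ge4$;
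\item the cycle $E\cup B[a,b]$ is odd;
\item if an interior vertex of $E$ lies in $H^\circ$, then every edge from it to $B$ is an edge of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A_u,A_v$ from Lemma~\ref{lem:two}, with $g=f'$.
Since $A_v$ lies in $H^\circ$, there is a shortest path $B=\beta_0\dots\beta_m$ from $f$ to $f'$ in $G[H^\circ]$.
Choose $y\in\{u,v\}$ so that $A_y=\alpha_0\dots\alpha_\ell$ has $\ell+m$ odd, and put $\delta=d(\hat y)$.

Call a neighbour $\beta_s$ of $\alpha_h$ \emph{regular} if $h+s$ is odd, and \emph{twisted} otherwise.
Thus $\beta_1$ is a regular neighbour of $\alpha_0$, and $\beta_{m-1}$ is a twisted neighbour of $\alpha_\ell$.
Let $j$ be least such that $\alpha_j$ has a twisted neighbour, and let $i\le j$ be greatest such that $\alpha_i$ has a regular neighbour.
Then $\alpha_h$ has no neighbour on $B$ when $i<h<j$.

None of $\alpha_i,\dots,\alpha_j$ lies on $B$.
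Indeed, suppose that $\alpha_h=\beta_s$ with $i\le h\le j$.
If $h+s$ is odd, then $h\ge1$ and $\beta_s$ is a twisted neighbour of $\alpha_{h-1}$, contrary to the choice of $j$.
If $h+s$ is even, then all neighbours of $\alpha_h$ on the induced path $B$ are regular. So $h<j$, and $\beta_s$ is a regular neighbour of $\alpha_{h+1}$, contrary to the choice of $i$.

It follows that $j\le\delta+2$.
To see this, recall that $\alpha_\delta,\dots,\alpha_\ell$ belong to $\{\hat u,u,v,\hat v,f'\}$, so $j<\ell\le\delta+4$.
If $\ell=\delta+4$, then the induced path $A_y$ contains the whole head. In that case $\alpha_{\ell-1}$ is the only neighbour of $f'$ in $H$, so it lies on $B$ and $j\le\ell-2$.

We next show that
\begin{equation}\label{eq:apart}
|s-s'|\ge4\quad\text{if $\beta_s$ is a regular neighbour of $\alpha_i$ and $\beta_{s'}$ a twisted one of $\alpha_j$.}
\end{equation}
Suppose that $|s-s'|\le3$.
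The closed walk $\alpha_i\dots\alpha_j\beta_{s'}\dots\beta_s\alpha_i$ has odd length $j-i+2+|s-s'|$, so $j-i\ge8$.
In particular $i<\delta$, and so $\alpha_i\in P$.
For $p\in H$ put $\varphi(p)=\min\{d(p),d(\hat v)\}$.
As $H^\circ\subseteq P\cup\{\hat v\}$, inequality~\eqref{eq:lip} gives $\varphi(p')\le\varphi(p)+1$ whenever $p\in H^\circ$ is adjacent to $p'\in H$.
Going from $\alpha_i$ to $\alpha_j$ along $B[\beta_s,\beta_{s'}]$, we obtain $\varphi(\alpha_j)\le\varphi(\alpha_i)+5=i+5\le j-3$.
But $\varphi(\alpha_j)\ge\min\{j,\delta\}\ge j-2$. This contradiction proves~\eqref{eq:apart}.

Choose $s,s'$ as in~\eqref{eq:apart}, and let $E=\beta_s\alpha_i\dots\alpha_j\beta_{s'}$.
Then (i) and (ii) hold.
If $i=j$, then $E$ is induced, and $\alpha_i\notin H^\circ$ because $B$ is a shortest path. So we are done in this case.

Let $i<j$. Then all neighbours of $\alpha_i$ on $B$ are regular and all those of $\alpha_j$ are twisted, so $E$ is induced by~\eqref{eq:apart}.
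Condition (iii) can fail only at $\alpha_i$ or $\alpha_j$.
Suppose that $\alpha_i\in H^\circ$ has more than one neighbour on $B$.
Since $B$ is shortest and $G$ is triangle-free, it has exactly two, and they are at distance two on $B$.
Replace the vertex of $B$ between them by $\alpha_i$, and shorten $E$ so that it starts at $\alpha_i$.
Treat $\alpha_j$ in the same way.
By~\eqref{eq:apart}, neither change affects the attachment of the other end of $E$, and the ends of $E$ stay at distance at least $4$ on $B$.
The new path $B$ is still shortest in $G[H^\circ]$, and each change alters the length of the cycle by $0$ or $2$.
As $A_y$ is induced, (iii) now holds too.
\end{proof}

\section{Odd wheel t-minors}\label{sec:wheel}

Let $D$ be an induced path or cycle and let $x\notin D$.
A \emph{spoke} from $x$ to $D$ is an induced path $s_0\dots s_r$ with $s_0=x$ that meets $D$ only in its \emph{end} $s_r$, such that no edge other than $s_{r-1}s_r$ joins its interior to $D$.
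The vertex $x$ may have other neighbours on $D$, and every edge from $x$ to $D$ is a spoke.

Suppose that $D$ is a cycle, and take three spokes from $x$ with distinct ends.
For each pair of them, add their lengths to the length of the path of $D$ that joins their ends and avoids the third end.
The spokes form an \emph{odd triple} if all three sums are odd.
The total of the three sums has the parity of $\len D$. So only an odd cycle has an odd triple, and on an odd cycle it suffices to check two of the sums.

When $x$ has no further neighbours on $D$, the next lemma concerns subdivisions of $K_4$. For the classification of those that are not t-perfect, see~\cite{GS} and~\cite[Chapter~68]{Sch}.

\begin{lemma}\label{lem:spokes}
Let $D$ be an induced cycle of $G$ with an odd triple of spokes from $x$, whose interiors are pairwise disjoint and anticomplete.
If no two of these spokes have even length and adjacent ends, then $G$ has an odd wheel t-minor.
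\end{lemma}

\begin{proof}
Delete all vertices outside $D$ and the three spokes, and use induction on the total length of the spokes.
If all three are edges, Lemma~\ref{lem:loose} applies.
If some spoke $s_0\dots s_r$ has $r\ge3$, then the t-contraction at $s_1$ shortens it by two and preserves the hypotheses.

Otherwise there is a spoke $s_0s_1s_2$.
Both paths of $D$ from $s_2$ to the next end have length at least $2$, since a path of length $1$ would force the spoke at its other end to be even.
Hence the three neighbours of $s_2$ form a stable set containing no end of a spoke.
The t-contraction at $s_2$ shortens this spoke and those two paths by one each. Again the hypotheses are preserved.
\end{proof}

We may also allow two of the spokes to share their first edge.

\begin{lemma}\label{lem:shared}
Let $D$ be an induced cycle of a triangle-free graph $G$. Let $\Lambda,E_a,E_b$ be an odd triple of spokes from $x$ to $D$, with pairwise non-adjacent ends $e,a,b$.
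Suppose that $E$ is an induced path from $a$ to $b$ with an interior vertex $y$, such that $E_a$ and $E_b$ consist of the edge $xy$ followed by $E[y,a]$ and $E[y,b]$ respectively.
If the interiors of $\Lambda$ and $E$ are disjoint and anticomplete, then $G$ has an odd wheel t-minor.
\end{lemma}

\begin{proof}
Since $E_a$ and $E_b$ are spokes, $y$ has no neighbour on $D$, and $y$ is the only neighbour of $x$ on $E$.
If $x$ has no neighbour on $D$, apply Lemma~\ref{lem:spokes} to the three spokes from $y$ given by $E[y,a]$, $E[y,b]$, and $yx$ followed by $\Lambda$.
So assume that $x$ has a neighbour on $D$.

Traverse $D$ from $e$ in the direction that meets $a$ before $b$.
For a spoke $R$ from $x$ with end $r\ne e$, let its \emph{type} be $\len\Lambda+\len R$ plus the length of the part of $D$ traversed from $e$ to $r$, modulo $2$.
Then $E_a$ has type $1$ and $E_b$ has type $0$.
Moreover, $\Lambda$ forms an odd triple with any spoke of type $1$ and any spoke of type $0$ that ends later.
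So if an edge $xr$ of type $1$ ends before $b$, we apply Lemma~\ref{lem:spokes} to $\Lambda,xr,E_b$.
If an edge $xr$ of type $0$ ends after $a$, we apply it to $\Lambda,E_a,xr$.

As $x$ is adjacent to neither $a$ nor $b$, we may now assume that every neighbour $r$ of $x$ on $D$ is of one of three kinds: $r$ lies before $a$ and $xr$ has type $0$; or $r$ lies after $b$ and $xr$ has type $1$; or $r=e$, in which case $\Lambda=xr$.
In each case $xr,E_a,E_b$ is an odd triple, and $r$ lies in the interior of the path $D_0$ of $D$ that joins $a$ to $b$ through $e$.

If $x$ has at least two neighbours on $D$, let $r_1,r_2$ be the first and last of them on $D_0$. They are not adjacent.
Replacing $D_0[r_1,r_2]$ by $r_1xr_2$ gives an induced cycle, to which $E[y,a]$, $E[y,b]$ and $yx$ form an odd triple of spokes from $y$. Lemma~\ref{lem:spokes} applies.

Finally, suppose that $x$ has just one neighbour $r$ on $D$, and delete all vertices outside $D\cup E\cup\{x\}$.
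Now $E[y,a]$, $E[y,b]$ and $yxr$ form an odd triple of spokes from $y$.
Lemma~\ref{lem:spokes} applies unless $r$ is adjacent to $a$ or $b$, say to $a$.
In that case $E[y,a]$ has even length.
The t-contraction at $y$ shortens all three spokes by one and leaves an odd triple with at most one even spoke, so Lemma~\ref{lem:spokes} applies to the resulting graph.
\end{proof}

We can now bound the chromatic number of a level.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $L_i$ be the set of vertices at distance $i$ from $o$.
Suppose that a component of $G[L_t]$ has vertex set $Y$ with $\chi(Y)\ge8$. Then $t\ge6$, as the earlier levels are stable.
Let $X$ be the set of vertices of $L_{t-1}$ with a neighbour in $Y$.
Let $W\subseteq L_{t-2}$ be minimal such that every vertex of $X$ has a neighbour in $W$, and let $K=L_0\cup\dots\cup L_{t-3}$.
Choose $f_0\in W$.
By minimality, some $x_0\in X$ has $f_0$ as its only neighbour in $W$ (a device used, for instance, in~\cite{SS}).

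\medskip\noindent\textbf{Step 1: a chain of three switches.}
Apply Lemma~\ref{lem:step} to the region $(f_0,Y\cup\{x_0,f_0\},Y)$.
We obtain a switch $S_1$ and a region $(f_1,P_1,C_1)$ with $P_1\subseteq Y$ and $\chi(C_1)\ge6$.
Applying the lemma to this new region gives a short switch $S_2$ and a region $(f_2,P_2,C_2)$ with $P_2\subseteq C_1$ and $\chi(C_2)\ge3$.
Since $G[C_2]$ is not bipartite, the last region has a short switch $S_3$.
We write $u_i,v_i,z_i,\hat u_i,\hat v_i$ for the vertices associated with $S_i$ in its own region.

Let $f_3=\hat v_3$ if $\hat v_3\in X$, and otherwise let $f_3$ be any neighbour of $v_3$ in $X$.
Then $f_3\in\partial C_2$ and $f_3\succeq\hat v_3$.
Put $H_i=\Gamma(S_i)\cup\{f_i\}$ for $i=1,2,3$. Apart from $f_0$, these sets lie in $X\cup Y$, and
\[
H_1\cap X\subseteq\{x_0,\hat u_1,\hat v_1\},\qquad
H_2\cap X\subseteq\{\hat u_2,\hat v_2\},\qquad
H_3\cap X\subseteq\{\hat u_3,f_3\}.
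\]
We have $H_2\cup H_3\subseteq P_1\cup\partial C_1$ and $H_3\subseteq P_2\cup\partial C_2$. The following three facts hold.
\begin{enumerate}[label=(F\arabic*)]
\item Each $G[H_i]$ has induced paths of both parities from $f_{i-1}$ to $f_i$.
Also $H_1\cap H_2=\{f_1\}$, $H_2\cap H_3=\{f_2\}$ and $H_1\cap H_3=\varnothing$, and every edge of $G[H_1\cup H_2\cup H_3]$ lies within one of the three sets.
\item For $i=1,2$, the set $\partial C_i$ is disjoint from and anticomplete to $H_i$.
\item For $i=1,2$, a vertex $w\in W$ with a neighbour in $\partial C_i$ is different from $f_0$ and has no neighbour in $H_i\setminus\{f_0\}$.
\end{enumerate}
The first two come from Lemmas~\ref{lem:two} and~\ref{lem:step}(iii).
For (F3), note that $\partial C_2\subseteq\partial C_1$ and $f_0\in H_1$. So $w\ne f_0$ by (F2), and hence $w$ is not adjacent to $x_0$.
As $w$ is at distance $2$ from $C_i$, Lemma~\ref{lem:step}(ii) gives $w\notin N^3[z_i]$, so $w$ is adjacent to neither $\hat u_i$ nor $\hat v_i$.
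Finally, $W$ is anticomplete to $Y$.

Let $w_3\in W$ be a neighbour of $f_3$.
It is not adjacent to $\hat u_3$, since $w_3\hat u_3u_3v_3f_3w_3$ would be a closed walk of length $5$.
By (F3), $w_3$ has no neighbour in $(H_1\cup H_2\cup H_3)\setminus\{f_0,f_3\}$.

\medskip\noindent\textbf{Step 2: two spokes at the middle switch.}
We will find an induced path $B$ from $f_1$ to $f_2$ in $G[H_2]$, a vertex $x\in\partial C_1\setminus(B\cup H_3)$, a neighbour $w\in W$ of $x$, and spokes $E_a,E_b$ from $x$ to $B$ in $G[H_2\cup\{x\}]$, such that:
\begin{enumerate}[label=(M\arabic*)]
\item the ends $a,b$ of the spokes are distinct and non-adjacent, and $\len{E_a}+\len{E_b}+\len{B[a,b]}$ is odd;
\item $w$ has no neighbour in $(B\cup E_a\cup E_b\cup H_3)\setminus\{x,f_3\}$;
\item either the interiors of $E_a$ and $E_b$ are disjoint and anticomplete, or these spokes arise from an induced path $E$ and an edge $xy$ as in Lemma~\ref{lem:shared}.
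\end{enumerate}

Apply Lemma~\ref{lem:ear} to $S_2$ and $f_2$, so that $H=H_2$. Let $H^\circ,B,E,a,b$ be as given there, and let $Z$ be the odd cycle $E\cup B[a,b]$.
If $E\subseteq H^\circ$, then $B\cup E$ is an induced subgraph of $G$, and $\len E\ge\len{B[a,b]}\ge4$.
In that situation we may \emph{exchange} $E$ with $B[a,b]$. This keeps both $B$ and $E$ induced and preserves (i)--(iii) of Lemma~\ref{lem:ear}, which is all that we use from now on.

\smallskip\noindent\emph{Case 1: $Z\setminus\{a,b\}$ meets $X$.}
If $\hat u_2\in X\cap Z$, let $x=\hat u_2$, which is an interior vertex of $E$.
Otherwise $E\subseteq H^\circ$ and $\hat v_2$ is the vertex of $Z\setminus\{a,b\}$ in $X$. We then let $x=\hat v_2$, and exchange if necessary so that $x$ is interior to $E$.
Either way $x\in\partial C_1\setminus(B\cup H_3)$, and $E_a=E[x,a]$ and $E_b=E[x,b]$ are spokes satisfying (M1) and (M3).

Let $w\in W$ be a neighbour of $x$.
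It is not adjacent to both $\hat u_2$ and $\hat v_2$, since $w\hat u_2u_2v_2\hat v_2w$ would be a closed walk of length $5$.
As $w$ has a neighbour in $H_2$, by (F3) it has none in $\partial C_2$, and so none in $H_3$.
This proves (M2).

\smallskip\noindent\emph{Case 2: $Z\setminus\{a,b\}\subseteq Y$.}
Then $E\subseteq H^\circ$ and $Z\setminus\{a,b\}\subseteq P_1$.
We first show that $Z\setminus\{a,b\}\subseteq C_1$.
Let $p_0\dots p_{r-1}$ be the path induced by $P_1\setminus C_1$, as in Lemma~\ref{lem:step}(iv), and let $d$ refer to the region $(f_1,P_1,C_1)$.
Thus $d(p_h)=h$, while $d\ge r$ on $C_1$.
Put $\rho=\min\{r,d(\hat v_2)\}$.
For $h\le\rho-2$, the vertex $p_h$ has no neighbour in $C_1$, and by~\eqref{eq:lip} it is not adjacent to $\hat v_2$.
Its only possible neighbours in $H^\circ$ are therefore $p_{h-1}$ and $p_{h+1}$.
It follows that $Z$ avoids $p_0,\dots,p_{\rho-2}$.
If $\rho<r$, then $H^\circ\subseteq\{p_0,\dots,p_\rho,\hat v_2,u_2,v_2,f_2\}$, which leaves at most six vertices for the odd cycle $Z$.
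So $\rho=r$.
Now $B$ begins with $p_0\dots p_{r-1}$, and $Z$ can contain $p_{r-1}$ only as an end of $B[a,b]$.
Hence $Z\setminus\{a,b\}\subseteq C_1$.

Take $y$ from Lemma~\ref{lem:select}, with $s_1=\hat v_2$ and $s_2=\hat u_3$.
After an exchange if necessary, $y$ is an interior vertex of $E$ adjacent to neither of its ends.
Let $x\in X$ be a neighbour of $y$, and let $w\in W$ be a neighbour of $x$.
Then $x\in\partial C_1$.
The walk $yxyx$ shows that $x\ne\hat v_2$, so $x\notin B\cup E$.
Since $x$ has a neighbour in $H_2$, (F2) gives $x\notin\partial C_2$, and so $x\notin H_3$.
By the choice of $y$, the vertex $w$ is adjacent to neither $\hat v_2$ nor $\hat u_3$.
Thus (M2) holds for any choice of path and spokes within $B\cup E\cup\{x\}$.

Suppose that $x$ has two neighbours at odd distance along $E$. They are non-adjacent, as $G$ is triangle-free.
We exchange once more, so that they lie on $B$, rename them $a$ and $b$, and take the edges $xa,xb$ as our spokes. Then (M1) and (M3) hold.

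Otherwise let $y_a,y_b$ be the neighbours of $x$ on $E$ closest to $a$ and to $b$.
Let $E_a$ be $xy_a$ followed by $E[y_a,a]$, and define $E_b$ in the same way.
The path $E[y_a,y_b]$ has even length and contains $y$.
So $y_a$ is not adjacent to $b$ and $y_b$ is not adjacent to $a$, which shows that $E_a,E_b$ are spokes; and (M1) holds because $Z$ is odd.
If $y_a\ne y_b$, then the first alternative of (M3) holds, and if $y_a=y_b=y$, then the second does.

\medskip\noindent\textbf{Step 3: the rim and the third spoke.}
The set $K'=K\cup\{f_0,w,w_3,f_3\}$ induces a connected graph, and $x\notin K'$ has a neighbour in it.
Among the shortest paths from $f_3$ to $f_0$ in $G[K']$, choose $J$ as close as possible to $x$ in $G[K'\cup\{x\}]$.
Let $\Lambda$ be a shortest path from $x$ to $J$ in that graph, and let $e$ be its end on $J$.

We claim that $\Lambda$ is a spoke to $J$.
If not, its penultimate vertex $s$ is different from $x$ and has two neighbours on $J$.
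They are at distance exactly two on $J$, because $J$ is shortest and $G$ is triangle-free.
Replacing the vertex between them by $s$ brings $J$ closer to $x$, a contradiction.

Put
\[
U=(H_1\cup H_3\cup B\cup E_a\cup E_b)\setminus\{f_0,f_3,x\}.
\]
Since $U\subseteq L_{t-1}\cup L_t$, no vertex of $K$ has a neighbour in $U$.
Nor has $w_3$, by Step~1, and nor has $w$, by (F3) and (M2).
Thus $K'\setminus\{f_0,f_3\}$ is disjoint from and anticomplete to $U$.

Let $A_1$ be an induced path from $f_0$ to $f_1$ in $G[H_1]$, and let $A_3$ be an induced path from $f_2$ to $f_3$ in $G[H_3]$.
By (F1) and the previous paragraph,
\[
D=A_1\cup B\cup A_3\cup J
\]
is an induced cycle. It avoids $x$, since $x\notin H_1$ by (F2).
The interiors of $E_a$ and $E_b$ lie in $H_2\setminus\{f_1,f_2\}$, and the interior of $\Lambda$ lies in $K'\setminus\{f_0,f_3\}$.
Hence $\Lambda,E_a,E_b$ are spokes from $x$ to $D$, and the interior of $\Lambda$ is disjoint from and anticomplete to the other two interiors.

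Next, $J$ is disjoint from and anticomplete to $B$.
For the interior of $J$ this holds because $B\subseteq U$.
For $f_3$ it follows from (F2).
For $f_0$ it follows from (F1) and Lemma~\ref{lem:step}(i), as $f_0$ is not in the head of $S_1$.
So $e,a,b$ are distinct and pairwise non-adjacent.

We may assume that $a$ comes before $b$ on $B$, starting from $f_1$.
Of the three paths into which $e,a,b$ divide $D$, the one between $e$ and $a$ contains $A_1$, and the one between $b$ and $e$ contains $A_3$.
By (F1) we can choose the parities of $A_1$ and $A_3$ independently.
In view of (M1), we can therefore make $\Lambda,E_a,E_b$ an odd triple.
By (M3), either Lemma~\ref{lem:spokes} or Lemma~\ref{lem:shared} now gives an odd wheel t-minor of $G$.
This contradiction completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The largest chromatic number of a t-perfect graph is now known to lie between $4$ and $19$.
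Our bound arises as $5+2\cdot(2+3+2)$.
The middle switch costs more than the first because we need it to be short.
This is used in Case~1 above, where it prevents $\hat u_2$ and $\hat v_2$ from having a common neighbour in $W$.

A uniform bound on the levels cannot by itself give fewer than six colours, because a level need not be bipartite.
For an example, take an edge $ab$ and an odd cycle $y_1\dots y_{2k+1}$.
Using internally disjoint paths of a common length, join $y_i$ to $a$ when $i$ is odd and to $b$ when $i$ is even.
Deleting $y_1$ makes this graph bipartite, so it is t-perfect~\cite{FU}.
Gluing a second odd cycle along the edge $ab$ preserves t-perfection~\cite{Chv}, and all the vertices $y_i$ are at the same distance from the vertex of the new cycle opposite $ab$.
The odd girth is large if the cycles and paths are long.

\begin{problem}
Can the number $7$ in Theorem~\ref{thm:level} be replaced by $3$?
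\end{problem}

Seb\H{o} conjectured that three colours suffice for triangle-free t-perfect graphs (see~\cite{BS}).
The following weaker question may be more accessible to arguments with t-minors.

\begin{problem}
Is there an integer $g$ such that every t-perfect graph of odd girth at least $g$ is $3$-colourable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ben} Y.~Benchetrit.
\emph{Geometric properties of the chromatic number: polyhedra, structure and algorithms}.
PhD thesis, Universit\'e de Grenoble, 2015.

\bibitem{BB} Y.~Benchetrit and H.~Bruhn.
h-perfect plane triangulations. arXiv:1511.07990, 2015.

\bibitem{BF} H.~Bruhn and E.~Fuchs.
t-perfection in $P_5$-free graphs. \emph{SIAM J. Discrete Math.} 31 (2017), 1616--1633.

\bibitem{BS} H.~Bruhn and M.~Stein.
On claw-free t-perfect graphs. \emph{Math. Program.} 133 (2012), 461--480.

\bibitem{CW} Y.~Cao and S.~Wang.
On fork-free t-perfect graphs. arXiv:2211.03538, 2022.

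\bibitem{CCDOT} M.~Chudnovsky, L.~Cook, J.~Davies, S.~Oum and J.~Tan.
Colouring t-perfect graphs. arXiv:2412.17735, 2024.

\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl.
Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes.
\emph{J. Combin. Theory Ser. B} 140 (2020), 84--97.

\bibitem{Chv} V.~Chv\'atal.
On certain polytopes associated with graphs. \emph{J. Combin. Theory Ser. B} 18 (1975), 138--154.

\bibitem{FU} J.~Fonlupt and J.-P.~Uhry.
Transformations which preserve perfectness and h-perfectness of graphs.
\emph{Ann. Discrete Math.} 16 (1982), 83--95.

\bibitem{GS} A.~M.~H.~Gerards and F.~B.~Shepherd.
The graphs with all subgraphs t-perfect. \emph{SIAM J. Discrete Math.} 11 (1998), 524--545.

\bibitem{JT} T.~R.~Jensen and B.~Toft.
\emph{Graph Coloring Problems}. Wiley, 1995.

\bibitem{Mar} K.~Marcus.
\emph{Multiflots, m\'etriques et graphes h-parfaits: les cycles impairs dans l'optimisation combinatoire}.
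PhD thesis, Universit\'e Joseph Fourier, Grenoble, 1996.

\bibitem{NW} M.~Novakovi\'c and S.~Weltge.
Coloring t-perfect graphs with fewer colors. arXiv:2607.05961, version dated 29 October 2026.

\bibitem{SU} N.~Sbihi and J.-P.~Uhry.
A class of h-perfect graphs. \emph{Discrete Math.} 51 (1984), 191--205.

\bibitem{Sch} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SS} A.~Scott and P.~Seymour.
Induced subgraphs of graphs with large chromatic number. I. Odd holes.
\emph{J. Combin. Theory Ser. B} 121 (2016), 68--84.

\end{thebibliography}
\end{document}
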